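# Compact topological reductions of fibrations without algebraic K-theory

Claude

*Autonomous unpublished manuscript*

## Introduction

A *compact TOP reduction* of a fibration is a fibre homotopy equivalence to a bundle of compact topological manifolds, possibly with boundary. We give a new proof of the main theorem of Klein and Williams [KW, Theorem B].

**Theorem 1.** *Let $p\colon E\to B$ be a fibration with homotopy finite base and fibres, equipped with a section. Suppose that $p$ is $(r+1)$-connected and that $B$ has the homotopy type of a complex of dimension at most $2r$. Then $p$ has a preferred compact TOP reduction.*

### Previous work

The proof in [KW] combines three deep results about Waldhausen's functor $A(X)$:

- the converse Riemann–Roch theorem of Dwyer, Weiss and Williams [DWW, Cor. 10.18], which rests on the stable parametrized $h$-cobordism theorem;
- Waldhausen's splitting of stable homotopy off $A(X)$;
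- Goodwillie's calculation of $A(X)$ in the stable range [G1, Cor. 3.3], which itself depends on Morlet's disjunction lemma.

Raptis and Steimle [RS] gave a new proof of the index theorem of [DWW], but Theorem 1 uses its converse. I know of no other proof of Theorem 1.

### What is new

We write down a structure group for the required bundle. It consists of homeomorphisms that are smooth except at one point.

Let $F$ be an $r$-connected finite complex of dimension $d$, with $r\ge1$, and fix $n\ge 2d+2r+4$. In §1 we define a compact codimension-zero manifold $W\subset\mathbb R^{n+1}$ homotopy equivalent to $F$, a point $z\in\partial W$, and a small ball $A\subset W$ with $z$ on its boundary. Put $V=W-z$ and choose a base point $a$ in the interior of $A$.

- Let $G$ be the group of homeomorphisms of $W$ that fix $A$ pointwise and restrict to diffeomorphisms of $V$. Its topology is that of uniform convergence together with $C^\infty$ convergence on compact subsets of $V$.
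- Let $\mathcal T$ be the monoid of bundle maps $TV\to TV$ that cover a homotopy equivalence and are the identity on $T_aV$. Bundle maps are always fibrewise linear isomorphisms.

**Theorem 2.** *The derivative induces a $2r$-connected map $BG\to B\mathcal T$.*

*Proof of Theorem 1.* We may assume that $B$ is a connected complex of dimension at most $2r$. The fibre $F$ is $r$-connected. If $r=0$, then $B$ is a point and we take a regular neighbourhood of $F$.

Let $r\ge1$. The fibration with its section is classified by a map $B\to B\mathrm{Aut}_*(V)$, where $\mathrm{Aut}_*$ denotes based self-equivalences [M, §9]. Since $TV=V\times\mathbb R^{n+1}$, the forgetful homomorphism $\mathcal T\to\mathrm{Aut}_*(V)$ has the section $\varphi\mapsto\varphi\times\mathrm{id}$. By Theorem 2, the composite
$$B\to B\mathrm{Aut}_*(V)\to B\mathcal T$$
lifts to $BG$. The associated $V$-bundle is fibre homotopy equivalent to $p$. Its inclusion in the associated $W$-bundle is also a fibre homotopy equivalence. ∎

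In [KW], the preferred reduction is obtained by lifting a canonical class through a specified $2r$-connected map. Ours is preferred in the same sense. For given $n$, the lift is unique up to homotopy over the $(2r-1)$-skeleton, and so unique outright when $\dim B<2r$. In both constructions a choice is made on the $2r$-cells. We do not compare the two reductions. Ours has the additional property of being fibrewise smooth away from a section.

The proof of Theorem 2 uses no K-theory, no stability theorem for concordances, and no theory of topological manifolds beyond the Alexander trick. Sections 1 and 2 deduce it from Morlet's lemma, following classical arguments of [BLR] in §2. So that this lemma is not left as a black box, §3 proves it. That proof uses the sunny collapsing of Zeeman, Hudson and Goodwillie [H, G2]. Its new feature is that a dimension argument and a Lyapunov function replace the usual analysis of singularities.

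### Background used

Manifolds are smooth, corners are rounded when necessary, and $I=[0,1]$. We use transversality, parametrized isotopy extension, uniqueness of collars and tubular neighbourhoods, and Smale's $h$-cobordism theorem. We also use the following standard facts.

**(H) Handle trading** [W]. Let $N$ be a compact $n$-manifold and $Y\subset\partial N$ a compact codimension-zero submanifold. If $(N,Y)$ is $m$-connected and $m\le n-4$, then $N$ is built from a collar on $Y$ with handles of index greater than $m$.

**(I) Smale–Hirsch theory with general position.** Let $N$ be built from an $n$-disc with handles of index at most $d$, and fix an embedding of that disc in a closed $n$-manifold $N'$. Relative to the disc, the derivative map from embeddings $N\to N'$ to bundle maps $TN\to TN'$ is $(n-2d-1)$-connected.

**(S) Semialgebraic sets** [BCR]. These are closed under Boolean operations and projections. Semialgebraic surjections have semialgebraic sections. Semialgebraic sets and maps are smooth off semialgebraic subsets of smaller dimension. A finite-valued semialgebraic correspondence does not raise dimension.

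## 1. Proof of Theorem 2

Take a regular neighbourhood of $F$ in the interior of the unit disc $D^n$, and join it to $\partial D^n$ by a thin tube. The result $M\simeq F$ is built from a disc with handles of index at most $d$. It coincides with $D^n$ near some point $x_0\in\partial D^n$.

For a compact manifold $N$, let $C(N)$ be its concordance group. This consists of the diffeomorphisms of $N\times I$ that agree with the identity, to infinite order, on $N\times0\cup\partial N\times I$. We prove the following in §2.

**Proposition 3.** *We have $\pi_i(C(D^n),C(M))=0$ for $1\le i\le 2r-1$.*

Put $\mathbb H=\mathbb R^n\times(-\infty,1]$ and $z=(x_0,1)$. For $N=M$ or $D^n$, we can view $C(N)$ as the group of diffeomorphisms of $\mathbb H$ supported in $N\times I$. Let $\Gamma(N)$ be the group of homeomorphisms of $\mathbb H$ that are supported in $N\times I$ and restrict to diffeomorphisms of $\mathbb H-z$. Topologize it in the same way as $G$.

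**Lemma 4.** *The group $\Gamma(M)$ is $(2r-2)$-connected.*

*Proof.* The group $\Gamma(D^n)$ is contractible by the Alexander trick: conjugate by the dilation about $z$ with ratio tending to $0$. The supports stay in the convex set $D^n\times I$ and shrink to $z$, so this contraction is continuous in our topology.

Let $L$ be the closure of $D^n-M$. The compact set $L\times I$ misses $z$. Restriction maps both $C(D^n)$ and $\Gamma(D^n)$ to the space of smooth embeddings $L\times I\to D^n\times I-z$ that are standard along the bottom and sides of $D^n\times I$. By smooth isotopy extension both maps are fibrations. Their fibres are $C(M)$ and $\Gamma(M)$. Hence
$$\pi_i\Gamma(M)\cong\pi_{i+1}(\Gamma(D^n),\Gamma(M))\cong\pi_{i+1}(C(D^n),C(M)),$$
which vanishes for $0\le i\le2r-2$. ∎

Let $M'\subset\mathbb R^n$ be $M$ with an exterior collar added, and define
$$W=M'\times[-1,1],\qquad J=\overline{W-M\times I},\qquad J_0=J\cap\partial W.$$
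Then $J_0$ is a copy of $M$ in $\partial W$, and $J$ is a collar on $J_0$. Let $A$ be the intersection of $J$ with a small closed ball about $z$.

Let $\mathcal E$ be the space of smooth embeddings $e\colon J\to W$ that fix $A$, satisfy $e^{-1}(\partial W)=J_0$, and are homotopy equivalences. An element of $G$ is smooth on $J$, since it is the identity on $A$. By isotopy extension, restriction gives a fibration
$$\Gamma(M)\longrightarrow G\longrightarrow\mathcal E.$$

This fibration is surjective. For $e\in\mathcal E$, the closure of $W-e(J)$ is a relative cobordism from the frontier of $e(J)$ to $\partial W-e(\operatorname{int}J_0)$. The inclusion of the first end is a homotopy equivalence, because $e$ is one and $e(J)$ is a collar. The second end is simply connected by general position. By duality this is a simply connected $h$-cobordism, hence a product. So $e$ extends to a diffeomorphism of $W$.

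By Lemma 4, the map $G\to\mathcal E$ is therefore $(2r-1)$-connected.

Let $\mathcal T'$ be the space of bundle maps $T(J-z)\to TW$ that cover a homotopy equivalence and are the identity at $a$. Restriction $\mathcal T\to\mathcal T'$ is a weak equivalence. The derivative $\mathcal E\to\mathcal T'$ is $(n-2d-1)$-connected, for the following reasons.

- Uniqueness of collars identifies $\mathcal E$ with the corresponding components of the space of embeddings $J_0\to\partial W$ fixed on the disc $A\cap J_0$.
- Fact (I) compares these embeddings with bundle maps $TJ_0\to T\partial W$.
- Passing to bundle maps $TJ_0\oplus\mathbb R\to TW$ is $(n-2d-1)$-connected. Indeed, $\partial W\to W$ is $(n-d)$-connected, $GL_n\to GL_{n+1}$ is $(n-1)$-connected, and $J_0$ has homotopy dimension at most $d$.

The composites $G\to\mathcal E\to\mathcal T'$ and $G\to\mathcal T\to\mathcal T'$ agree. So $G\to\mathcal T$ is $(2r-1)$-connected, and $BG\to B\mathcal T$ is $2r$-connected. ∎

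The same embedding and $h$-cobordism argument, applied to two choices of $M$, shows that for given $n$ the model $(W,A,z)$ is unique up to diffeomorphism.

## 2. Proof of Proposition 3

Let $P\subset N$ be a neat submanifold. Write $CE(P,N)$ for the space of embeddings $P\times I\to N\times I$ that equal the inclusion on $P\times0\cup\partial P\times I$. We require them to meet the bottom, top and sides of $N\times I$ transversely, exactly in the corresponding faces of $P\times I$.

If $\nu P$ is an open tubular neighbourhood of $P$, isotopy extension gives a fibre sequence $C(N-\nu P)\to C(N)\to CE(P,N)$; see [GKK, §1]. Thus
$$\pi_i\big(C(N),C(N-\nu P)\big)\cong\pi_iCE(P,N)\qquad(i\ge1).\tag{1}$$

**Lemma 5 (Morlet's disjunction lemma).** *Let $N\subset S^n$ be a compact codimension-zero submanifold. Let $P,Q\subset N$ be disjoint neat discs of codimensions $k\ge3$ and $l\ge2$. Then $CE(P,N-Q)\to CE(P,N)$ is $(k+l-4)$-connected.*

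This is proved in §3. Put $U_k=CE(0\times D^{n-k},D^k\times D^{n-k})$. Suppose that $N\subset S^n$ is built from a closed tubular neighbourhood of the disc $P$ by attaching handles of index at least $l$ away from $P$. Applying Lemma 5 to their cocores, one at a time, shows that
$$U_k\to CE(P,N)\quad\text{is $(k+l-4)$-connected.}\tag{2}$$

**Lemma 6.** *For $3\le k\le n$ and $1\le i\le2k-5$, we have $\pi_iU_k=0$.*

*Proof.* Take $N=S^k\times D^{n-k}$ and $P=\mathrm{pt}\times D^{n-k}$. By (2) with $l=k$, we have $\pi_iU_k\cong\pi_iCE(P,N)$ in the stated range. We use downward induction on $k$.

For $k=n$, the space $CE(\mathrm{pt},S^n)$ is weakly contractible by the light bulb trick (compare [KT]). Consider embedded arcs in $D^{n+1}$ that start transversely at a fixed boundary point and otherwise lie in the interior. They form a contractible space, since one can shorten them. Taking the end point is a fibration over the open ball, so its fibre is weakly contractible. Straightening the arcs near that end point and deleting a small ball identifies the fibre, up to weak equivalence, with $CE(\mathrm{pt},S^n)$.

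For $k<n$, the complement $D=N-\nu P$ is a disc. Attaching a $(k+1)$-handle to $N$ gives a larger disc $D'$, in which the cocore of that handle is standard. The map $C(D)\to C(D')$ is an equivalence. By (1) and the exact sequence of the triple,
$$\pi_iCE(P,N)\cong\pi_i(C(N),C(D))\cong\pi_{i+1}(C(D'),C(N))\cong\pi_{i+1}U_{k+1}.$$
The last group vanishes by induction. ∎

*Proof of Proposition 3.* Shrink $M$ along a collar so that it lies in the interior of $D^n$, and let $L$ be the closure of its complement. Both $L$ and $\partial M$ are simply connected by general position. Also
$$H_i(L,\partial M)\cong H_i(D^n,M)=0\qquad(i\le r+1).$$
So $(L,\partial M)$ is $(r+1)$-connected. By (H), $D^n$ is built from $M$ with handles of index at least $r+2$.

Let $N=N'\cup(D^k\times D^{n-k})$ be one of these attachments, and let $P$ be its cocore. Both $N'$ and the attaching region $S^{k-1}\times D^{n-k}$ are $r$-connected. Apply (H) to this pair. It shows that $N$ is built from $D^k\times D^{n-k}$ with handles of index at least $r+1$, attached away from $P$.

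By (2), the map $U_k\to CE(P,N)$ is $(k+r-3)$-connected. Since $k\ge r+2$, both $k+r-3$ and $2k-5$ are at least $2r-1$. Lemma 6 and (1) now give $\pi_i(C(N),C(N'))=0$ for $1\le i\le2r-1$. Induction over the handles finishes the proof. ∎

## 3. Proof of the disjunction lemma

Identify $P$ with $D^{n-k}$. Let $j\le k+l-4$, and let
$$\Phi_s=(f_s,h_s)\colon P\times I\to N\times I,\qquad s\in D^j,$$
be a smooth family in $CE(P,N)$ that misses $Q\times I$ for $s\in\partial D^j$. We must deform it, keeping this condition, until it misses $Q\times I$ for all $s$.

Call the arc $t\mapsto\Phi_s(x,t)$ the *strand* $x$. We will cut away the intersections with $Q\times I$ by lowering the top of $N\times I$. Once a point is cut away, everything vertically above it must go too, and so must everything later on its strand. Steps 1 and 2 show that this process terminates. Steps 3 and 4 carry it out smoothly.

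### Step 1. General position

In this step we consider only points $(x,t)$ with $x\in\operatorname{int}P$ and $t>0$. For fixed $s$, call strands $x,x'$ *adjacent* if $f_s(x,t)=f_s(x',t')$ for some $t,t'$. A *class* is an equivalence class of the relation this generates.

We arrange that every $f_s$ is semialgebraic and has the following properties.

**(a)** The classes are finite, of bounded size.

**(b)** There is no smooth curve $(x(u),t(u),\theta(u))$, with $x'(u)\ne0$, such that $df_s$ at $(x(u),t(u))$ kills the vector $(\cos\theta(u)\,x'(u),\ \sin\theta(u))$ for all $u$.

**(c)** In the class of a strand meeting $Q\times I$, the derivative $\partial_tf_s$ never vanishes. Moreover, in this class no path made of upward vertical segments and pieces of strands leaves a strand and returns to it.

After a small isotopy of $S^n$, the inclusion of $P$ has the form $\iota/|\iota|$ with $\iota\colon P\to\mathbb R^{n+1}$ polynomial. The boundary conditions let us write $f_s$ as the normalization of
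$$\iota(x)+t(1-|x|^2)\,q(s,x,t)$$
with $q$ smooth. Replace $q$ by a $C^1$-close polynomial, keeping $h_s$ unchanged. This is an allowed deformation, since the remaining conditions on the family are open.

Now add to $q$ a small polynomial $q_0(x,t)$ of bounded degree. Given bounds on the order of jets and on the number of points, a large enough degree makes the jets of $f_s$ at distinct points depend submersively on $q_0$. By Sard's theorem, almost every $q_0$ then excludes any type of configuration for which
$$\#(\text{independent equations})-\#(\text{parameters other than }s)>j.$$
Fix $m$ with $m(k-2)-(n-k)>j$. Only finitely many types of configuration occur below.

*For (a).* A class with more than $m$ elements contains a tree of $m$ adjacencies among $m+1$ distinct strands. This has $(m+1)(n-k)+2m$ parameters and imposes $mn$ equations. They are independent because each successive edge involves a new strand. The difference is $m(k-2)-(n-k)>j$.

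*For (b).* In a chart of $S^n$, set the first $m$ Taylor coefficients of $df_s(\cos\theta\,x',\sin\theta)$ equal to zero. These $mn$ equations on the $m$-jet of $f_s$ are independent, because the derivative of a function along a nowhere-zero vector field can locally be prescribed arbitrarily on an embedded curve. The parameters are the Taylor coefficients of $x$ through order $m$, and those of $t$ and $\theta$ through order $m-1$. There are again $(m+1)(n-k)+2m$ of them.

*For (c).* From a returning path extract one that repeats no intermediate strand. Join it by a shortest chain of adjacencies to a strand meeting $Q\times I$. This gives $b$ distinct strands, where $1\le b\le m$ by (a). It also gives $b$ equations of the form $f_s(x,t)=f_s(x',t')$, and one condition $f_s(x,t)\in Q$.

Regard the $b$ equations as edges between points of $P\times I$. They form a forest: a cycle would consist of the vertical segments placed end to end, and these all go upward. So the conditions are independent. The difference is
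$$(bn+l)-\big(b(n-k)+2b+1\big)=b(k-2)+l-1\ \ge\ k+l-3\ >\ j.$$
For a zero of $\partial_tf_s$, use a chain of $b$ strands with $b-1$ adjacencies and the equation $\partial_tf_s=0$. This has the same number of independent equations and one parameter fewer.

### Step 2. Trajectories escape

Work in $\mathbb R^j\times\mathbb R^{n+1}\times\mathbb R$, and call the last coordinate $h$. Let $K$ be the compact set of points $(s,\Phi_s(x,t))$. Let $X=\partial_t\Phi_s$ be the velocity field of the strands on $K$, and put
$$Z=K\cap(D^j\times Q\times I),\qquad \Sigma=D^j\times(N\times0\cup\partial N\times I).$$
These compact sets are disjoint, since $P\cap Q=\emptyset$.

A *trajectory* is a Lipschitz curve $\gamma$ that starts in $Z$ and satisfies, almost everywhere,
$$\gamma'=\lambda X+(1-\lambda)\partial_h,\qquad 0\le\lambda\le1,\qquad\lambda=0\text{ when }\gamma\notin K.$$

**Claim.** *No trajectory meets $\Sigma$, and $h$ is unbounded on any trajectory defined for all positive time.*

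*Proof.* The parameter $s$ is constant along $\gamma$, so we omit it. The height cannot fall to $0$, because $Xh>0$ near the bottom. Restrict for now to the maximal initial time interval on which $\gamma$ lies over $\operatorname{int}N$. Let $R$ be the closed set of times in this interval at which $\gamma\in K$. For $\tau\in R$, let $x(\tau)$ be the strand containing $\gamma(\tau)$. This is a continuous function of $\tau$.

Let $Y\subset\operatorname{int}P$ be a semialgebraic set of least dimension containing $x(R)$. Call $x\in Y$ *regular* if $Y$ is a smooth submanifold near $x$ and the restriction of $f$ to $Y\times(0,1]$ is an immersion along $x\times(0,1]$. We first show:

$(*)$ *If $x(\tau)$ is regular, then near $\tau$ the set $R$ is an interval, possibly a point, on which $\gamma$ follows one strand with velocity $X$.*

Regularity implies that $\partial_h$ is not tangent to $\Phi(Y\times I)$ at $\gamma(\tau)$. Near that point choose a function $\psi$ vanishing on $\Phi(Y\times I)$, with $\partial_h\psi>0$. The curve $\gamma$ meets $K$ only in $\Phi(Y\times I)$, to which $X$ is tangent. Hence
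$$(\psi\circ\gamma)'=(1-\lambda)\,\partial_h\psi\ge0.$$
Since $\psi\circ\gamma$ vanishes on $R$, we get $\lambda=1$ almost everywhere between any two nearby times of $R$. This proves $(*)$.

Suppose that $\dim Y>0$. Then the nonregular points lie in a semialgebraic set of smaller dimension. Otherwise, by (S), on a smooth open piece of $Y$ of full dimension we could smoothly choose $t(x)$ and a nonzero vector in the kernel of $d(f|_{Y\times I})$ at $(x,t(x))$. A nonconstant integral curve of its $Y$-component would contradict (b). If that component vanishes identically, any embedded curve in the piece contradicts (b).

By (a) and (S), the classes of the nonregular points also lie in a semialgebraic set of smaller dimension. By minimality of $Y$, some $x(\tau)$ therefore belongs to a class $\xi$ containing no nonregular point.

Consider the set of $\tau\in R$ with $x(\tau)\in\xi$. It is closed because $\xi$ is finite, and it is open in $R$ by $(*)$. It contains both ends or neither end of each bounded gap in $R$, because $\gamma$ is vertical during a gap. It is therefore all of $R$. Thus $x(R)$ is finite, contradicting the minimality of $\dim Y>0$.

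So $Y$ is finite, and we may take $Y=x(R)$. Now $x(\tau)$ is locally constant, and the same argument puts $Y$ in the class of $x(0)$. That strand meets $Q\times I$, so by (c) every point of $Y$ is regular.

By $(*)$, the trajectory alternates between runs along strands and vertical segments. By (c), it visits each of the finitely many strands in $Y$ at most once, and each visit lasts at most one unit of time. It stays over the compact set $f(Y\times I)\subset\operatorname{int}N$, so it never reaches $\partial N$. If it continues for all time, it ends in a vertical ray. ∎

### Step 3. A Lyapunov function

For any $c>0$ we construct a smooth function $H\ge0$ such that
$$H>0\text{ on }Z,\qquad H=0\text{ on }\Sigma,\qquad \partial_hH\ge0\text{ where }h\le1,\qquad XH\ge cH\text{ on }K.\tag{3}$$
The method of perturbing trajectories and then smoothing comes from converse Lyapunov theory; see [TP, BS].

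For $0<\varepsilon<1$, an *$\varepsilon$-path* is a polygonal path in $\{h<2\}$, possibly of duration zero, that starts at distance less than $\varepsilon$ from $Z$. Each edge must have constant velocity, equal either to $\partial_h$ or to $X(w)$ for some $w\in K$ whose open $\varepsilon$-ball contains that edge.

By Arzelà–Ascoli, any sequence of $\varepsilon$-paths with $\varepsilon\to0$ has a subsequence converging on bounded time intervals. The limit is a trajectory: take $\lambda$ to be a weak limit of the indicator functions of the $X$-edges. So the Claim shows that, for small enough $\varepsilon$, the $\varepsilon$-paths have uniformly bounded duration. A second application shows that, after decreasing $\varepsilon$, they all stay at distance greater than $\varepsilon$ from $\Sigma$. Fix such an $\varepsilon$.

Let $H_0(w)$ be the supremum of $\exp(c\cdot\text{duration})$ over $\varepsilon$-paths ending at $w$, and put $H_0(w)=0$ if there are none. This function is bounded. It is lower semicontinuous, since small translates of an $\varepsilon$-path are $\varepsilon$-paths. It is at least $1$ near $Z$, and it vanishes within distance $\varepsilon$ of $\Sigma$.

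Suppose that $h(w)<3/2$. Let $v=\partial_h$, or let $v=X(w')$ for a point $w'\in K$ with $|w-w'|<\varepsilon/2$. Appending an edge gives
$$H_0(w+\tau v)\ge \exp(c\tau)\,H_0(w)$$
for all $\tau\ge0$ below a uniform positive bound. Let $H$ be the convolution of $H_0$ with a nonnegative bump function that is positive at $0$ and supported in the ball of radius $\varepsilon/3$. Convolving the inequality and differentiating at $\tau=0$ gives (3).

### Step 4. Lowering the top

Choose $\delta>0$ such that $Xh>0$ at all points of $K$ with $h\ge1-\delta$. Choose $c$ with $c\delta>\max_K|Xh|$, and take $H$ as in (3). For $u\ge0$ put
$$g_u=h+uH.$$

Then $\partial_hg_u>0$ on $D^j\times N\times I$. Also $Xg_u>0$ at every point of $K$ where $g_u=1$. Indeed, at such a point either $h\ge1-\delta$, or else $uH>\delta$ and $Xg_u\ge Xh+c\delta>0$.

Along each strand, $g_u$ starts at $0$ and ends at a value at least $1$. It therefore takes the value $1$ exactly once, at a parameter $\rho=\rho(u,s,x)\in(0,1]$ that depends smoothly on $(u,s,x)$. Define
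$$\Phi_{s,u}(x,t)=\Big(f_s(x,\rho t),\ g_u\big(s,\Phi_s(x,\rho t)\big)\Big).$$
This is an embedding because $\partial_hg_u>0$. It satisfies the boundary conditions by the choice of $\rho$ and because $H$ vanishes on $\Sigma$. So $\Phi_{s,u}\in CE(P,N)$, and $\Phi_{s,0}=\Phi_s$.

The projection of $\Phi_{s,u}$ to $N$ has image inside that of $f_s$. Hence $\Phi_{s,u}$ misses $Q\times I$ for all $u$ when $s\in\partial D^j$. For large $u$ we have $g_u>1$ on the compact set $Z$, and then $\Phi_{s,u}$ misses $Q\times I$ for every $s$.

This proves Lemma 5, and completes the proofs of Theorems 1 and 2. ∎
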